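\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\Qb}{\overline{\mathbf{Q}}}
\newcommand{\Fb}{\overline{\mathbf{F}}_p}
\newcommand{\uhp}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
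\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dia}[1]{\langle #1\rangle}

\begin{document}
\title[Prime ideals in unbounded denominators]{Prime ideals in the denominators of noncongruence modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a modular form with a character of finite order on a congruence subgroup, or more generally a form on a nilpotent cover of a congruence modular curve. We determine the primes $p$ that occur to unbounded powers in the denominators of $f$. If such a prime is odd, we prove that at least one quarter of the prime ideals above it occur to unbounded powers. The constant $1/4$ is attained for every odd $p$. We also give sharp bounds when $p$ is prime to the level and when $p=2$, and we show that no positive bound holds for metabelian covers. The proofs combine the theorem of Calegari, Dimitrov and Tang with the Eichler--Shimura relation.
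\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

This paper is about the prime ideals that occur in the denominators of a noncongruence modular form. Let $G$ be a congruence subgroup of $\Gamma:=\SL_2(\ZZ)$, let $\chi$ be a character of $G$ of finite order, and let $f\in M_k(G,\chi)$ be a nonzero form whose Fourier coefficients at $\infty$ lie in a number field $E$. Say that $f$ is \emph{bounded} at a prime ideal $\fp$ of $E$ if the $\fp$-adic valuations of these coefficients are bounded below, and put
\[
\delta_p(f):=\frac{1}{[E:\QQ]}\sum_{\substack{\fp\mid p\\ f\text{ unbounded at }\fp}}[E_\fp:\QQ_p].
\]
This number does not depend on $E$. When $E/\QQ$ is Galois, it is the proportion of prime ideals above $p$ at which $f$ is unbounded. The powers of $p$ in the denominators of $f$ are unbounded exactly when $\delta_p(f)>0$.

Unbounded denominators were first observed by Atkin and Swinnerton-Dyer \cite{ASD}. Kurth and Long \cite{KL1}, \cite{KL2} established them for certain character groups of $\Gamma_0(M)$ with $M$ squarefree, and of congruence groups of genus one. Franc and Mason \cite[Theorem 21]{FM} treated all finite-order characters of $\Gamma_0(2)$, and named the primes that occur. Calegari, Dimitrov and Tang \cite{CDT} then proved that every noncongruence form has unbounded denominators, and Guo \cite{Guo} has given an exponential lower bound for their growth in terms of the Wohlfahrt level. The theorem of \cite{CDT} supplies one prime ideal at which $f$ is unbounded, and so gives $\delta_p(f)\geq 1/[E:\QQ]$ for some $p$. The degree of $E$ can be arbitrarily large.

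Our results are as follows. For arbitrary $G$ and $\chi$, let $n$ be the least positive integer such that $\ker\chi^n$ is a congruence subgroup, and let $N$ be the level of this kernel. We prove (Theorem \ref{t:main} and Corollary \ref{c:char}) that $\delta_p(f)=0$ if $p\nmid n$, while for $p\mid n$
\begin{equation}\label{bounds}
\delta_p(f)\geq
\begin{cases}
1/4&\text{if $p$ is odd},\\
1/2&\text{if $p$ is odd and $p\nmid N$},\\
2^{-w}&\text{if $p=2$}.
\end{cases}
\end{equation}
Here $w=w(N)$ is the number of odd primes dividing $N$, or $2$ if that is larger. The same holds for all forms on a normal subgroup of $G$ with finite nilpotent quotient. The case $G=\Gamma_0(2)$ contains the theorem of Franc and Mason. The mere positivity of $\delta_p(f)$ for $p\mid n$ is a short step from \cite{CDT}; the substance of \eqref{bounds} is in the constants. For instance, if $\chi$ has odd order and $f$ is bounded at more than three quarters of the prime ideals above each $p$, then $f$ is a congruence form.

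None of the constants can be improved. The first two are attained for every odd $p$, and the third for every $w\geq2$ (Theorem \ref{t:sharp}). In particular, there are noncongruence forms that are bounded at every odd prime ideal and at all but an arbitrarily small proportion of the even ones. One would like a bound at odd $p$ for all noncongruence forms, but there is none: already for metabelian quotients, $\delta_p(f)$ takes arbitrarily small positive values, for every odd $p$ (Theorem \ref{t:meta}).

The method is to regard a character of order $p$ as the class of a modular function modulo $p$th powers. The Galois group of $\QQ$ acts on these classes, and so do the multiplicative Hecke operators (for which see \cite{KS}). We show that the classes with a bounded $p$th root are stable under the Hecke operators. The Eichler--Shimura relation then turns \eqref{bounds} into an estimate for the support of a matrix coefficient, and \cite{CDT} ensures that this coefficient is nonzero. For other applications of \cite{CDT} to covers of modular curves, see \cite{CLN} and \cite{RT}. The examples with $\delta_p=1/4$ come from dihedral forms of weight one. They were suggested by the failure of multiplicity one for such forms studied by Wiese \cite{Wie}, although we do not use his result.

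Section 2 contains the estimate for matrix coefficients. Section 3 sets up the classes of modular functions and their Hecke theory. Section 4 proves \eqref{bounds} for characters of prime order, and Section 5 deduces the general theorem. The extremal forms are constructed in Section 6, and the metabelian examples in Section 7.

\section{Representations with a quadratic relation}

In this section $\cG$ is a finite group and $p$ is a prime. We begin with a form of the uncertainty inequality (cf.\ \cite{Mes}).

\begin{lem}\label{l:unc}
If the right translates of a nonzero function $\phi\colon\cG\to\Fb$ span a space of dimension $r$, then the support of $\phi$ has at least $|\cG|/r$ elements.
\end{lem}
\begin{proof}
Choose $r$ translates that form a basis. They have no common zero, since otherwise all translates would vanish there. Hence their supports cover $\cG$.
\end{proof}

The algebra in the next proof is of the kind considered in \cite{BLR}, but we make no irreducibility assumption.

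\begin{prop}\label{p:group}
Let $d\colon\cG\to\Fb^\times$ be a character. Let $Y$ be a representation of $\cG$ over $\Fb$ on which $\sigma+d(\sigma)\sigma^{-1}$ acts as a scalar $t(\sigma)$ for each $\sigma\in\cG$, and let $\phi(\sigma)=\lambda(\sigma x)$, with $x\in Y$ and $\lambda\in Y^*$, be a nonzero matrix coefficient. Suppose that $S\subseteq\cG$ contains the support of $\phi$, and that $\cD S=S$ for a subgroup $\cD$.
\begin{enumerate}
\item[(i)] If $p$ is odd, then $|S|\geq|\cG|/4$.
\item[(ii)] If $d|_\cD$ is not the square of a character $\cD\to\Fb^\times$, then $|S|\geq|\cG|/2$.
\item[(iii)] If $p=2$, then either $|S|\geq|\cG|/4$, or $S$ contains a coset of a normal subgroup whose quotient has exponent dividing $2$.
\end{enumerate}
\end{prop}
\begin{proof}
Extend $\sigma^*:=d(\sigma)\sigma^{-1}$ linearly to an anti-involution of $\Fb[\cG]$. Let $R$ be the quotient of $\Fb[\cG]$ by the two-sided ideal generated by the elements $\sigma+\sigma^*-t(\sigma)$. Then $Y$ is an $R$-module, $\phi$ is a nonzero linear form on $R$, and $*$ descends to $R$. For $y=\sum a_\sigma\sigma\in R$, the element $y+y^*$ is a scalar. So is $yy^*$, because it is a combination of terms $\sigma\sigma^*$ and $\sigma_1\sigma_2^*+(\sigma_1\sigma_2^*)^*$. Hence every element of $R$ satisfies a monic quadratic equation over $\Fb$.

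Suppose first that $R$ has an idempotent $e\neq0,1$, and put $e'=1-e$. If $e+e^*=c$, then $ee^*=(c-1)e$ is a scalar, so $c=1$ and $e^*=e'$. For $y\in eRe$ we have $y^*\in e'Re'$, and multiplying the scalar $y+y^*$ by $e$ shows that $y\in\Fb e$. Thus $eRe=\Fb e$, and likewise $e'Re'=\Fb e'$. Put $B=eRe'$ and $C=e'Re$.

We claim that the right translates of $\phi_e(y):=\phi(ey)$ span a space of dimension at most $2$. If $BC\neq0$, choose $b_0\in B$ and $c_0\in C$ with $b_0c_0=e$. Then $b=b_0(c_0b)\in\Fb b_0$ for every $b\in B$, so $\dim eR=2$ and the claim follows. If $BC=0$, write $ey=ae+b$ with $a\in\Fb$ and $b\in B$. For $z\in R$ with $e'ze'=a'e'$ we get
\[
\phi_e(yz)=a\,\phi(ez)+a'\phi(b).
\]
So every translate lies in the span of $y\mapsto a$ and $y\mapsto\phi(b)$, which proves the claim. The same holds for $e'$. Since $\phi=\phi_e+\phi_{e'}$, Lemma \ref{l:unc} gives $|S|\geq|\cG|/4$.

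Suppose instead that $R$ has no such idempotent. Then $R$ is local, with residue map $\psi\colon R\to\Fb$. The elements $\psi(\sigma)^{-1}\sigma$ form a group $P$, which is a quotient of $\cG$, and the support of $\phi$ in $\cG$ is the preimage of its support in $P$. Each element of $P$ is $1+\nu$ with $\nu$ nilpotent, hence with $\nu^2=0$. So $P$ has exponent dividing $p$, and (iii) follows. For odd $p$, fix $y\in P$ with $\phi(y)\neq0$. The expression
\[
\phi(y(1+\nu)^i)=\phi(y)+i\,\phi(y\nu)
\]
vanishes for at most one $i$ modulo $p$. The nonidentity elements of $P$ are partitioned by the subgroups of order $p$, so $\phi$ vanishes on at most $|P|/(p-1)\leq|P|/2$ elements. This proves (i).

For (ii), let $R_\cD\subseteq R$ be the image of $\Fb[\cD]$; it is stable under $*$. If it were local, its only algebra homomorphism $\psi$ to $\Fb$ would satisfy $\psi(y^*)=\psi(y)$. This would give $d(\sigma)=\psi(\sigma\sigma^*)=\psi(\sigma)^2$ on $\cD$. Hence we may take $e$ in $R_\cD$. Since $\cD S=S$, both $\phi_e$ and $\phi_{e'}$ are then supported in $S$. One of them is nonzero, and Lemma \ref{l:unc} applies to it with $r\leq2$.
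\end{proof}

\section{Roots of modular functions}

From now on, modular forms have integral weight and algebraic Fourier coefficients. They are holomorphic on the upper half-plane $\uhp$, but may have poles at the cusps. We write $q=e^{2\pi i\tau}$ and $\Delta=\eta^{24}$.

For $H\subseteq\Gamma$ of finite index, let $F_H$ be the field of meromorphic modular functions on $H$ with algebraic coefficients, and let $A_H$ be the subring of functions holomorphic on $\uhp$. Recall that $F_H$ is the function field of a model of the modular curve over $\Qb$, that $A_H$ is the integral closure of $\Qb[j]$ in $F_H$, and that the coefficients of any one element lie in a number field. If $H$ acts freely on $\uhp$ and $H'\unlhd H$ has finite index, then $F_{H'}/F_H$ is Galois with group $H/H'$.

The absolute Galois group $G_\QQ$ acts on Fourier coefficients. We use the following published results.
\begin{enumerate}
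\item[(A)] Forms on congruence subgroups have bounded denominators \cite[Theorem 3.52]{Sh}.
\item[(B)] $G_\QQ$ preserves $F_{\Gamma(m)}$, and the elements fixing $\mu_m$ commute with the action of $\Gamma$ on this field \cite[\S6.2]{Sh}.
\item[(C)] For $N\geq5$, $G_\QQ$ preserves $F_{\Gamma_1(N)}$ and commutes with the diamond operators $\dia{a}$. The resulting model of $Y_1(N)$ over $\QQ$ extends to the complement of an \'etale divisor in a smooth proper curve over $\ZZ[1/N]$ \cite[\S\S9, 12.3]{DI}.
\item[(D)] A form on a subgroup of finite index that has bounded denominators is a form on a congruence subgroup \cite[Theorem 1.0.1 and Remark 6.3.1]{CDT}.
\end{enumerate}

Fix a prime $p$ and an embedding $\Qb\subset\Qb_p$, and normalize the valuation so that $p$ has valuation $1$. Let
\[
\cB=\bigcup_{L,\,s}\cO_L[\![q^{1/s}]\!][1/p,1/q],
\]
where $L$ runs over the finite extensions of $\QQ_p$ and $s\geq1$. Let $\cB_1$ be the union of the terms with $s=1$. Then $\delta_p(f)$ is the Haar measure of $\{\sigma\in G_\QQ:\sigma f\notin\cB\}$. Each term of the union is a principal ideal domain, so $\cB$ and $\cB_1$ are integrally closed. The units of $\cB$ are the series $cq^eu$, where $c$ is a nonzero constant and $u$ has integral coefficients and constant term $1$.

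\begin{lem}\label{l:local}
Suppose that $H$ acts freely on $\uhp$ and that $F_H\subset\Frac\cB$. Then $A_H\subset\cB$. If $g\in F_H^\times$ has order divisible by $m$ at every point of $\uhp$, then
\begin{equation}\label{factor}
g=cq^eu\,h^m,\qquad cq^eu\in\cB^\times,\quad h\in\Frac\cB.
\end{equation}
If also $p\nmid m$, then $g^{1/m}\in\Frac\cB$. The statements on $A_H$ and \eqref{factor} also hold with $\cB_1$ in place of $\cB$ throughout.
\end{lem}
\begin{proof}
The ring $A_H$ is integral over $\Qb[j]\subset\cB$, so it lies in $\cB$. In the Dedekind domain $A_H$ we have $gA_H=I^m$ for a fractional ideal $I$. As $I$ is finitely generated, $I\cB=h\cB$ for some $h$, and then $g/h^m$ is a unit. If $p\nmid m$, the binomial series $u^{1/m}$ has integral coefficients.
\end{proof}

By (A), the inclusion $F_H\subset\Frac\cB$ holds for every congruence group $H$, every prime and every embedding.

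Put $\Lambda=\bigcup_L(1+q\cO_L[\![q]\!])$. For $u\in\Lambda$, let $r(u)$ be the smaller of $1$ and the radius of convergence of $u^{1/p}$. For a prime $\ell$, define multiplicative operators on Laurent series by
\[
U_\ell g=\prod_{\xi^\ell=1}g(\xi q^{1/\ell}),\qquad V_\ell g=g(q^\ell).
\]
They preserve $\cB_1$ and $\Lambda$.

\begin{lem}\label{l:radius}
The number $r(u)$ is positive, depends only on $u$ modulo $\Lambda^p$, and satisfies $r(V_\ell u)=r(u)^{1/\ell}$. It equals $1$ if and only if $u\in\Lambda^p$. This is the case if all coefficients of $u-1$ have valuation at least $p/(p-1)$.
\end{lem}
\begin{proof}
The $i$th binomial coefficient $\binom{1/p}{i}$ has valuation at least $-ip/(p-1)$. This gives the positivity and the last assertion. Elements of $\Lambda$ and their inverses converge on the open unit disc, so $r(u)$ depends only on the class of $u$. The formula for $V_\ell$ is clear. If $r(u)=1$, then for each $\varrho<1$ the Gauss norm of radius $\varrho$ satisfies $|u^{1/p}|_\varrho^p=|u|_\varrho=1$. Letting $\varrho\to1$ shows that $u^{1/p}\in\Lambda$.
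\end{proof}

Now fix $N\geq5$, put $F=F_{\Gamma_1(N)}$, and define
\[
\cV=\{g\in F^\times: p\text{ divides the order of $g$ at each point of }\uhp\}/F^{\times p}.
\]
We write $\cV$ additively. Sending $g$ to the character of $g^{1/p}$ identifies $\cV$ with the finite group $\Hom(\Gamma_1(N),\mu_p)$. We call the class of $g$ \emph{congruence} if $g^{1/p}$ is modular on a congruence subgroup. Every class has a representative holomorphic on $\uhp$, since we may multiply by the $p$th power of a polynomial in $j$.

The group $G_\QQ$ acts on $\cV$ through a finite quotient. This Galois module is $H^1_{\text{\'et}}(Y_1(N)_{\Qb},\mu_p)$, so by (C) it is unramified outside $Np$. The usual double cosets act on $F^\times$ and on $\cV$ by
\[
T_\ell g=U_\ell g\cdot V_\ell(\dia{\ell}g)\quad(\ell\nmid N),\qquad T_\ell g=U_\ell g\quad(\ell\mid N).
\]
These operators and the $\dia{a}$ commute with each other and with $G_\QQ$. Let $\TT$ be the ring of endomorphisms of $\cV$ generated by the $\dia{a}$ and the $T_\ell$ with $\ell\nmid Np$.

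Apply \eqref{factor} in $\cB_1$ with $m=p$. Since $\cB_1$ is integrally closed, $h$ is unique up to a unit. Thus $g\mapsto u$ defines a homomorphism
\[
\pi\colon\cV\to\Lambda/\Lambda^p.
\]
Let $\cW$ be its kernel. By Lemma \ref{l:radius} and the integral closedness of $\cB$, the class of $g$ lies in $\cW$ if and only if $g^{1/p}\in\Frac\cB$. In particular $\cW$ is stable under the decomposition group $G_{\QQ_p}$. We also have
\begin{equation}\label{hecke}
\pi(T_\ell x)=U_\ell\pi(x)\cdot V_\ell\pi(\dia{\ell}x),
\end{equation}
where the second factor is omitted if $\ell\mid N$.

The diamond operators move the cusp $\infty$, so the next statement needs an argument.

\begin{prop}\label{p:stable}
The subgroup $\cW$ is a $\TT$-submodule of $\cV$.
\end{prop}
\begin{proof}
Let $x\in\cW$ and $a\in(\ZZ/N\ZZ)^\times$. For each of the infinitely many primes $\ell\equiv a\pmod N$, equation \eqref{hecke} gives
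\[
r(\pi(T_\ell x))=r(\pi(\dia{a}x))^{1/\ell}.
\]
The left side takes only finitely many values, because $\cV$ is finite. Hence $r(\pi(\dia{a}x))=1$, that is, $\dia{a}x\in\cW$. Then \eqref{hecke} shows that $T_\ell x\in\cW$ as well.
\end{proof}

The following is the Eichler--Shimura relation. We include a proof in order to fix the normalization.

\begin{prop}\label{p:ES}
For all but finitely many primes $\ell$, every Frobenius element $\sigma\in G_\QQ$ at $\ell$ satisfies $T_\ell=\sigma+\ell\dia{\ell}\sigma^{-1}$ on $\cV$.
\end{prop}
\begin{proof}
Choose representatives $g$ for the elements of $\cV$, and let $F'$ be generated over $F$ by their $p$th roots. Let $\fl$ be the place of $\Qb$ above $\ell$ at which $\sigma$ is a Frobenius element. By Lemma \ref{l:local} at the prime $\ell\neq p$, the least $\fl$-adic valuation of the Fourier coefficients defines a valuation $v$ on $F'$. It extends the Gauss valuation of $\Qb(j)$. By the Bertini--Noether theorem, the minimal polynomial of a fixed integral primitive element of $F'/\Qb(j)$ remains irreducible over $\overline{\mathbf F}_\ell(j)$ for almost all $\ell$. For such $\ell$ the Gauss valuation has only one extension to $F'$, so $v$ is invariant under $\mathrm{Gal}(F'/F)$.

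For almost all $\ell$, the finitely many conjugates of the series $\dia{a}g$ have $\fl$-integral coefficients and unit leading coefficients. Modulo $\fl$ we then have $U_\ell g\equiv g(q^{1/\ell})^\ell\equiv\sigma g$ and $V_\ell\dia{\ell}g\equiv(\sigma^{-1}\dia{\ell}g)^\ell$. Therefore
\[
y:=\frac{T_\ell g}{\sigma g\cdot(\sigma^{-1}\dia{\ell}g)^\ell}\equiv1\pmod\fl.
\]
As $\ell\neq p$, there is a $p$th root $h$ of $y$ with $v(h-1)>0$. It lies in $F'$, because $y$ represents an element of $\cV$. Any conjugate of $h$ over $F$ is $\xi h$ with $\xi\in\mu_p$, and $v(\xi h-1)>0$ forces $\xi=1$. Hence $h\in F$, and the class of $y$ is zero.
\end{proof}

\section{Characters of prime order}

We keep the notation of the previous section.

\begin{thm}\label{t:prime}
Let $x\in\cV$ be a class that is not congruence, and let
\[
S=\{\sigma\in G_\QQ:\sigma x\notin\cW\}.
\]
The measure of $S$ is at least $1/4$ if $p$ is odd, at least $1/2$ if $p\nmid2N$, and at least $2^{-w(N)}$ if $p=2$.
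\end{thm}
\begin{proof}
We first show that $S$ is not empty. Represent $x$ by a function $g$ holomorphic on $\uhp$. If $S$ were empty, then $g^{1/p}$, which is integral over $\Qb[j]$, would be bounded at every prime ideal above $p$. By Lemma \ref{l:local} it is bounded at every other prime ideal. By (A) and the binomial series it is integral at almost all of them. So it would have bounded denominators, and (D) would make $x$ congruence.

Let $Y_0\subseteq\cV$ be the $\TT$-module generated by the conjugates of $x$. By Proposition \ref{p:stable}, $Y_0/(Y_0\cap\cW)$ is a $\TT$-module, and we have just seen that it is nonzero. Choose a simple quotient of it, and embed the corresponding residue field of $\TT$ in $\Fb$. We obtain a ring homomorphism $\alpha\colon\TT\to\Fb$ and a nonzero linear form $\lambda$ on $Y:=Y_0\otimes_{\TT,\alpha}\Fb$ that kills the image of $Y_0\cap\cW$. The function $\phi(\sigma)=\lambda(\sigma x)$ is supported in $S$. It is nonzero because the $\sigma x$ span $Y$.

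Let $\cG$ be the quotient of $G_\QQ$ that acts faithfully on $\cV\times\mu_{Np}$, and let $\cD$ be the image of $G_{\QQ_p}$. We may regard $S$ as a subset of $\cG$, and $\cD S=S$. If $\sigma$ acts on $\mu_{Np}$ as the $a$th power, put $d(\sigma)=a\,\alpha(\dia{a})$. By Proposition \ref{p:ES} and Chebotarev's theorem, $\sigma+d(\sigma)\sigma^{-1}$ acts on $Y$ as a scalar for every $\sigma\in\cG$. So Proposition \ref{p:group} applies, and part (i) gives the first bound.

If $p\nmid2N$, the restriction of $d$ to inertia at $p$ is the cyclotomic character modulo $p$, of order $p-1$. By local class field theory, any character $G_{\QQ_p}\to\Fb^\times$ has order dividing $p-1$ on inertia, so its square has order dividing $(p-1)/2$ there. Part (ii) gives the second bound.

Let $p=2$. By part (iii) we may assume that $S$ contains a coset of $G_K$, where $K/\QQ$ is abelian of exponent dividing $2$ and unramified outside $2N$. We may enlarge $K$ to the field generated by $\mu_8$ and the square roots of the odd primes dividing $N$. Its degree is at most $2^{w+2}$, and the decomposition group of $2$ in it has order at least $4$. Since $\cD S=S$, the set $S$ contains at least four cosets of $G_K$. This gives the third bound.
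\end{proof}

\section{Unbounded denominators in the nilpotent case}

For $H\subseteq\Gamma$ of finite index, let $\widehat H$ be the smallest congruence subgroup containing $H$. If $\widehat H$ has level $N$, then $H\,\Gamma(m)=\widehat H$ for every multiple $m$ of $N$. Here is the main theorem.

\begin{thm}\label{t:main}
Suppose that $H$ is normal in $\widehat H$ with nilpotent quotient, and let $N$ be the level of $\widehat H$. Let $f$ be a nonzero modular form of weight $k$ on $H$ with algebraic Fourier coefficients, and let $n$ be the number of distinct forms $f|_k\gamma$ with $\gamma\in\widehat H$.
\begin{enumerate}
\item[(a)] If $p\nmid n$, then $\delta_p(f)=0$.
\item[(b)] If $p\mid n$ and $p$ is odd, then $\delta_p(f)\geq1/4$. If moreover $p\nmid N$, then $\delta_p(f)\geq1/2$.
\item[(c)] If $2\mid n$, then $\delta_2(f)\geq2^{-w(N)}$.
\end{enumerate}
\end{thm}

The hypothesis holds whenever $H$ is normal with finite nilpotent quotient in some congruence group. Note that $n=1$ exactly when $f$ is a congruence form.

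\begin{proof}
The form $\eta^2$ has weight one on $\Gamma(12)$, and it and its inverse have integer coefficients. So $f_0=f/\eta^{2k}$ is bounded at the same prime ideals as $f$. Put $m=12N$. The group $D=\widehat H/H\cong\Gamma(m)/(H\cap\Gamma(m))$ is the Galois group of $F_{H\cap\Gamma(m)}$ over $F_{\Gamma(m)}$, and the stabilizer $D_f$ of $f_0$ has index $n$.

Since $D$ is nilpotent, $D_f$ is joined to $D$ by a chain of subgroups, each normal of prime index in the next. Thus $F_{\Gamma(m)}(f_0)$ is reached from $F_{\Gamma(m)}$ by successively adjoining roots $g^{1/\ell}$, with $\ell$ a prime dividing $n$. Each such root is meromorphic on $\uhp$, so the orders of $g$ there are divisible by $\ell$. If $p\nmid n$, Lemma \ref{l:local} shows inductively that every field in the tower lies in $\Frac\cB$, and then that $f_0\in\cB$. This holds for every embedding of $\Qb$ in $\Qb_p$, which proves (a).

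Now let $p\mid n$. The group $D$ is the direct product of its Sylow subgroups, and $D_f$ is the product of its intersections with them. Hence there is a surjection $\psi\colon D\to\mu_p$ trivial on $D_f$. By Kummer theory, there is a nonzero $h\in F_{H\cap\Gamma(4N)}$ with $h\circ\gamma=\psi(\gamma)h$ for all $\gamma\in\Gamma(4N)$. Every principal congruence subgroup contained in $\Gamma(4N)$ maps onto $D$, so $h$ is not a congruence function.

As $h$ is fixed by $D_f$, it lies in $F_{\Gamma(m)}(f_0)$. Therefore $\sigma f\in\cB$ implies $\sigma h\in\Frac\cB$. The function $h(4N\tau)^p$ is modular on $\Gamma_1(16N^2)$, and defines a noncongruence class $x$ at that level. We have shown that $\sigma f\notin\cB$ whenever $\sigma x\notin\cW$. Parts (b) and (c) now follow from Theorem \ref{t:prime}.
\end{proof}

\begin{cor}\label{c:char}
Let $\chi$ be a character of finite order of a congruence subgroup $G$. Let $n$ be the least positive integer such that $\ker\chi^n$ is congruence, and let $N$ be the level of this kernel. Then {\rm(a)}, {\rm(b)} and {\rm(c)} hold for every nonzero $f\in M_k(G,\chi)$ with algebraic Fourier coefficients. In particular, if $\chi$ has odd order, the following are equivalent:
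\begin{enumerate}
\item[(i)] $f$ is a congruence form;
\item[(ii)] $f$ has bounded denominators;
\item[(iii)] $\delta_p(f)<1/4$ for every prime $p$ dividing the order of $\chi$.
\end{enumerate}
\end{cor}
\begin{proof}
Take $H=\ker\chi$. The groups between $H$ and $G$ are the kernels of the powers of $\chi$. So $\widehat H=\ker\chi^n$, the integer $n$ divides the order of $\chi$, and $\chi(\widehat H)$ has order $n$.
\end{proof}

\begin{ex}
Let $\chi$ be a finite-order character of $\Gamma_0(2)/\{\pm1\}$ whose value at $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ has order $n_0$. By \cite[Theorem 5]{FM}, $n=n_0/\gcd(n_0,24)$. The primes dividing $n$ are precisely those listed in \cite[Theorem 21]{FM}. In this case $\delta_p(f)=1$ for all of them. Indeed, put $K_0=\eta(\tau)^{24}/\eta(2\tau)^{24}$. Then $f$ is a congruence form times a power of $K_0^{1/n_0}$, and the latter has rational coefficients. So whether $\sigma f$ lies in $\cB$ does not depend on $\sigma$.
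\end{ex}

\begin{rmk}
The proof of (b) and (c) uses only the existence of $\psi$. Let $\rho$ be any representation of $\Gamma$ with finite image and kernel $H$, and consider a vector-valued form for $\rho$ with linearly independent components. For each $p$ dividing the order of the abelianization of $\widehat H/H$, the bounds \eqref{bounds} hold for the proportion of prime ideals above $p$ at which some component is unbounded.
\end{rmk}

\section{Forms that attain the bounds}

\begin{thm}\label{t:sharp}
In each of the following cases there is a cusp form $f$ as in Corollary \ref{c:char}, with a character of order $n=p$, having the stated properties:
\begin{enumerate}
\item[(a)] $p$ is any odd prime, and $\delta_p(f)=1/4$;
\item[(b)] $p$ is any odd prime, $p\nmid N$, and $\delta_p(f)=1/2$;
\item[(c)] $p=2$, the level $N$ has any prescribed number $w\geq2$ of odd prime factors, and $\delta_2(f)=2^{-w}$.
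\end{enumerate}
\end{thm}

We need a way of proving that a $p$th root is bounded. For $u\in\Lambda$, let $\bar u\in\Fb[\![q]\!]$ be its reduction, and write
\[
\frac{q}{\bar u}\frac{d\bar u}{dq}=\sum_{m\geq1}\omega_m(u)q^m.
\]
The $\omega_m$ are homomorphisms $\Lambda/\Lambda^p\to\Fb$. They satisfy
\begin{equation}\label{omega}
\omega_m(U_\ell u)=\omega_{m\ell}(u),\qquad \omega_m(V_\ell u)=\ell\,\omega_{m/\ell}(u),
\end{equation}
where $\omega_{m/\ell}=0$ if $\ell\nmid m$. Call a finite subgroup $Z\subset\Lambda/\Lambda^p$ \emph{ordinary} if each of its elements has the form $U_pu'\cdot V_pu''$ with $u',u''\in Z$. The next proof uses the contraction property of Coleman's norm operator \cite{Col}.

\begin{lem}\label{l:ord}
If $Z$ is ordinary and every $\omega_m$ vanishes on $Z$, then $Z=1$.
\end{lem}
\begin{proof}
Let $u\in1+q\cO_L[\![q]\!]$ represent an element of $Z$, and let $\varpi$ be a uniformizer of $L$. The derivative of $\bar u$ is zero, so $\bar u$ is a $p$th power, and we may assume that $u\equiv1\pmod\varpi$. If $u=1+\varpi^iy$ with $i\geq1$, then
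\[
U_pu\equiv1+\varpi^i\sum_{\xi^p=1}y(\xi q^{1/p})\pmod{\varpi^{2i}}.
\]
The sum is divisible by $p$, so $U_pu\equiv1\pmod{\varpi^{i+1}}$. By Lemma \ref{l:radius}, $U_p^sZ=1$ for large $s$.

Since $U_pV_pu=u^p$, ordinarity gives $U_pZ\subseteq U_p^2Z\subseteq\cdots$. Hence $U_pZ=1$, and so $Z\subseteq V_pZ$. The least value $r_0$ of $r$ on $Z$ therefore satisfies $r_0\geq r_0^{1/p}$. Thus $r_0=1$.
\end{proof}

Let $M$ be prime to $p$, let $\zeta=e^{2\pi i/M}$, and let $\Sigma$ be a subgroup of $(\ZZ/M\ZZ)^\times$ \emph{containing $p$}. Because $p\Sigma=\Sigma$, the reductions of the sums $M^{-1}\sum_{s\in\Sigma}\zeta^{-as}$ lie in $\mathbf F_p$. Lift them to integers $c_a\in[0,p-1]$, for $a\in\ZZ/M\ZZ$. Then $c_{pa}=c_a$. By Fourier inversion, $\sum_ac_a\zeta^{am}$ reduces to $1$ if $m\in\Sigma$, and to $0$ otherwise. For $b$ prime to $M$ put
\[
\Theta_bu=\prod_au(\zeta^{ab}q)^{c_a}.
\]

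\begin{lem}\label{l:twist}
We have $\omega_1(\Theta_bu)=\omega_1(u)$ for $b\in\Sigma$. Suppose that $Z$ is ordinary, and that $\omega_m$ vanishes on $Z$ for all $m$ prime to $M$ with $m\notin\Sigma$. Then $\Theta_bZ=1$ for $b\notin\Sigma$.
\end{lem}
\begin{proof}
By the choice of the $c_a$, the value $\omega_m(\Theta_bu)$ is $\omega_m(u)$ if $bm\in\Sigma$, and $0$ otherwise. This gives the first assertion, and shows that every $\omega_m$ vanishes on $\Theta_bZ$ when $b\notin\Sigma$. Since $c_{pa}=c_a$, the operator $\Theta_b$ commutes with $U_p$ and $V_p$. So $\Theta_bZ$ is ordinary, and Lemma \ref{l:ord} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}{\rm(c)}]
The cube of $\eta(\tau)/\eta(2\tau)$ is a modular function of level $16$, namely
\[
g=K_0^{1/8}=q^{-1/8}u,\qquad u=\prod_{m\text{ odd}}(1-q^m)^3.
\]
We have $U_2u=u$, so the class of $u$ generates an ordinary group. Also $\omega_m(u)$ is the parity of the sum of the odd divisors of $m$. It is $1$ if $m$ is a square or twice a square, and $0$ otherwise.

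Let $M$ be a product of $w$ distinct primes congruent to $\pm1$ modulo $8$. Let $\Sigma$ be the group of squares modulo $M$; it contains $2$ and has index $2^w$. The function $\tilde g=\prod_ag(\tau+a/M)^{c_a}$ is modular on $\Gamma(16M^2)$ and has no zero or pole in $\uhp$. If $\sigma\zeta=\zeta^b$, then $\sigma\tilde g$ is a monomial times $\Theta_bu$. By Lemma \ref{l:twist}, its square root lies in $\cB$ if and only if $b\notin\Sigma$.

For large $s$, the function $f=\Delta^s\tilde g^{1/2}$ is therefore a cusp form with a quadratic character on $\Gamma(16M^2)$, and $\delta_2(f)=2^{-w}$. It is noncongruence by (A), so $n=2$ and $N=16M^2$.
\end{proof}

\begin{ex}
The same construction with $M=7$ gives $\prod_{a\in\{0,1,2,4\}}K_0(\tau+a/7)^{1/16}$. Normalized to have leading coefficient $1$, it has coefficients in $\QQ(\sqrt{-7})$. They are integral at one of the two prime ideals above $2$, and unbounded at the other.
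\end{ex}

For odd $p$, a cuspidal class takes the place of the eta quotient.

\begin{prop}\label{p:CM}
Let $\theta=\sum a_mq^m\in S_2(\Gamma_1(N))$ be a form with nebentypus and $p$-adically integral coefficients, whose reduction is a normalized eigenform for all the $T_\ell$. Suppose that $\bar a_p\neq0$, and that the attached Galois representation $\bar\rho$ over $\Fb$ is irreducible. With $M$ and $\Sigma$ as above, suppose that $\bar a_m=0$ for all $m$ prime to $M$ with $m\notin\Sigma$. Then there is a cusp form $f$ with a character of order $p$ on $\Gamma_1(NM^2)$ such that
\[
0<\delta_p(f)\leq[(\ZZ/M\ZZ)^\times:\Sigma]^{-1}.
\]
\end{prop}
\begin{proof}
Consider the ring generated by all the $T_\ell$ and $\dia{a}$ acting on the lattice $\Hom(\Gamma_1(N),\ZZ)$. It acts on $S_2(\Gamma_1(N))$ through the period map, and on $\cV\cong\Hom(\Gamma_1(N),\ZZ)\otimes\mu_p$ by the operators of Section 3. The eigenvalues of $\bar\theta$ define a maximal ideal $\fm$ containing $p$. Since the lattice is a faithful module, the subgroup $\cX\subseteq\cV$ killed by $\fm$ is nonzero. It is stable under $G_\QQ$.

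No nonzero $x\in\cX$ is congruence. Otherwise the corresponding root $g^{1/p}$ lies in $F_{\Gamma(m)}$ for some multiple $m$ of $Np$. By (B), $G_{\QQ(\mu_m)}$ preserves its character, and so fixes $x$. Proposition \ref{p:ES} then gives $\bar a_\ell=2$ for almost all primes $\ell\equiv1\pmod m$. Thus $\bar\rho$ has trace $2$ and determinant $1$ on the normal subgroup $G_{\QQ(\mu_m)}$. This subgroup acts unipotently, hence trivially by irreducibility. So $\bar\rho$ is abelian, a contradiction. It follows from Theorem \ref{t:prime} that $Z:=\pi(\cX)\neq1$.

As $T_p\notin\fm$, the operator $T_p$ is bijective on $\cX$, and $Z$ is ordinary by \eqref{hecke}. Define $T_m$ for all $m$ by the usual recursion in weight two. Then \eqref{hecke} and \eqref{omega} give
\[
\omega_m(\pi(x))=\omega_1(\pi(T_mx)).
\]
Hence $\omega_m$ vanishes on $Z$ whenever $\bar a_m=0$. By Lemma \ref{l:ord} some $\omega_m$ is nonzero on $Z$, so the same identity provides $x\in\cX$ with $\omega_1(\pi(x))\neq0$.

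Represent $x$ by a function $g$ holomorphic on $\uhp$, and put $\tilde g=\prod_ag(\tau+a/M)^{c_a}$. This function is modular on $\Gamma_1(NM^2)$ and defines a class $\tilde x$ at that level. If $\sigma\zeta=\zeta^b$, then $\pi(\sigma\tilde x)=\Theta_b\pi(\sigma x)$. By Lemma \ref{l:twist}, this is trivial when $b\notin\Sigma$, and nontrivial when $\sigma=1$. So $f=\Delta^s\tilde g^{1/p}$ has the required properties for large $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}{\rm(a)} and {\rm(b)}]
The prime $p$ splits in the imaginary quadratic field $K=\QQ(\sqrt{1-p})$. We use the forms attached to Hecke characters of $K$ \cite[\S4.8]{Miy}.

For (b), take a Hecke character of infinity type $(1,0)$ and conductor prime to $p$. Its theta series $\theta$ is a newform of weight two and level $N$ prime to $p$. The coefficient $a_p$ is the sum of a unit and a nonunit. The representation $\bar\rho$ is induced from a character ramified at exactly one of the two primes of $K$ above $p$, so it is irreducible. Take $M=N$, and let $\Sigma$ be the kernel of the quadratic character of $K$. Proposition \ref{p:CM} gives a form of level prime to $p$ with $0<\delta_p(f)\leq1/2$. It is noncongruence by (A), and equality holds by Corollary \ref{c:char}.

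For (a), put $b=1+p^2(p-1)$. This is not a square: if $b=s^2$ with $s>1$, then $p^2$ divides $s\pm1$, whereas $(p^2-1)^2>b$. The polynomial $X^4-2X^2+b$ has roots $\pm\sqrt{1\pm p\sqrt{1-p}}$, all of which lie in $\QQ_p$. It is irreducible over $\QQ$, because $1+p\sqrt{1-p}$ has nonsquare norm $b$. Neither $b$ nor $b(1-p)$ is a square, so its Galois group is dihedral of order $8$. The center fixes the biquadratic field $K'=K(\sqrt b)$.

Let $\rho$ be the two-dimensional irreducible representation of this group. It is induced from $K$, odd, irreducible modulo $p$, and trivial on $G_{\QQ_p}$. Its trace vanishes outside the center. The corresponding newform $\theta_0$ has weight one, level $N_0$ prime to $p$, and Hecke polynomial $(1-X)^2$ at $p$. Hence $\theta_0(\tau)-\theta_0(p\tau)$ is an eigenform of level $N=N_0p$ with eigenvalue $1$ at $p$.

Following \cite{DS}, multiply it by the Eisenstein series of weight one on $\Gamma_1(p)$ that has the inverse Teichm\"uller character and reduces to $1$. The product $\theta$ has weight two, and its reduction is an eigenform with $\bar a_p=1$ and Galois representation $\bar\rho$.

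Let $M$ be the product of $N_0$ and the conductor of $K'$, and let $\Sigma$ be the subgroup fixing $K'$. It has index $4$ and contains $p$ and all squares. If $m$ is prime to $M$ and $m\notin\Sigma$, then some prime $\ell\notin\Sigma$ divides $m$ to an odd power. Since $\bar a_\ell=0$, we get $\bar a_m=0$. Proposition \ref{p:CM} gives $0<\delta_p(f)\leq1/4$, and equality again holds by Corollary \ref{c:char}.
\end{proof}

\section{Metabelian covers}

We end by showing that Theorem \ref{t:main} fails if ``nilpotent'' is replaced by ``metabelian''.

\begin{thm}\label{t:meta}
For every odd prime $p$ and every $\varepsilon>0$, there are a subgroup $H\unlhd\Gamma(2p)$ with finite metabelian quotient and a cusp form $f$ on $H$ such that $0<\delta_p(f)<\varepsilon$.
\end{thm}

We use a theorem of Washington \cite{Was} (see also \cite{Sin}). Let $\ell\neq p$ be odd primes and let $\chi$ be an odd Dirichlet character. Then the generalized Bernoulli number $B_{1,\chi\psi}$ is a $p$-adic unit for all but finitely many characters $\psi$ of $\ell$-power order and conductor.

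\begin{lem}\label{l:cyc}
There are an integer $M$ prime to $p$ and integers $c_\xi$, for $\xi\in\mu_M\setminus\{1\}$, such that $\beta=\sum c_\xi/(1-\xi)$ is a unit at a positive proportion less than $\varepsilon$ of the prime ideals of $\QQ(\mu_M)$ above $p$.
\end{lem}
\begin{proof}
Choose a real multiquadratic field $K$ of degree greater than $1/\varepsilon$ in which $p$ splits completely. By Washington's theorem, there is an odd character $\psi$ of conductor prime to $p$ such that $B_{1,\chi\psi}$ is a unit for every character $\chi$ of $K$. (Take the odd character modulo $4$ times a suitable character of $\ell$-power conductor.) Let $M$ be a common modulus, prime to $p$, for $\psi$ and all the $\chi$. Let $\Sigma\subseteq(\ZZ/M\ZZ)^\times$ be the subgroup fixing $K$.

Identify $\ZZ[\mu_M]\otimes\Fb$ with the $\Fb$-valued functions on $(\ZZ/M\ZZ)^\times$, by letting $\xi$ correspond to $b\mapsto\bar\xi^{\,b}$. Let $\vartheta$ be a primitive character of conductor $m>1$ dividing $M$, and put $\xi=e^{2\pi i/m}$. From $(1-\xi^a)^{-1}=-m^{-1}\sum_{s=0}^{m-1}s\xi^{as}$ we obtain
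\[
\sum_{a\in(\ZZ/m\ZZ)^\times}\frac{\vartheta^{-1}(a)}{1-\xi^{ab}}=-\vartheta(b)\,\mathfrak g(\vartheta^{-1})\,B_{1,\vartheta},
\]
where the Gauss sum $\mathfrak g(\vartheta^{-1})$ is a $p$-adic unit. So the $\Fb$-span of the elements $1/(1-\xi)$ contains every $\chi\psi$. It therefore contains $\psi\sum_\chi\chi$, a nonzero function supported on $\Sigma$.

This span is defined over $\mathbf F_p$. So is the space of functions supported on $\Sigma$, because $p\in\Sigma$. Their intersection thus has a nonzero $\mathbf F_p$-point, which we lift to $\beta$. The proportion of prime ideals at which $\beta$ is a unit is positive and at most $1/[K:\QQ]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:meta}]
Let $\wp$ be the Weierstrass function of the lattice $\ZZ\tau+\ZZ$, and put
\[
z=\frac{\wp(\tau/2)-\wp((\tau+1)/2)}{\wp(\tau/2)-\wp(1/p)}.
\]
This is a modular function on $\Gamma(2p)$ that omits the values $0$, $1$ and $\infty$ on $\uhp$. Write $t=q^{1/2}$ and $\zeta_p=e^{2\pi i/p}$. After division by $(2\pi i)^2$, the numerator lies in $4t+t^2\ZZ[\![t]\!]$, and the denominator lies in $-\zeta_p(1-\zeta_p)^{-2}+t\ZZ[\zeta_p][\![t]\!]$. Hence
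\begin{equation}\label{zsmall}
z\in(1-\zeta_p)^2\,t\,\ZZ_{(p)}[\zeta_p][\![t]\!]^\times.
\end{equation}

Take $M$, $c_\xi$ and $\beta$ from Lemma \ref{l:cyc}. For $1\leq s\leq p-1$, let $y_s=(1-z)^{1/(Ms)}$, with constant term $1$. This function is holomorphic on $\uhp$, and it omits the $M$th roots of unity because $z\neq0$. So
\[
g=\prod_{\xi}\prod_{s=1}^{p-1}\left(\frac{y_s-\xi}{1-\xi}\right)^{sc_\xi}
\]
has no zero or pole in $\uhp$. It is invariant under the stabilizer $G_1\subseteq\Gamma(2p)$ of $(1-z)^{1/(M(p-1)!)}$, a normal subgroup with finite cyclic quotient. Thus $g^{1/p}$ is modular on $H=[G_1,G_1]G_1^p$, and $\Gamma(2p)/H$ is finite and metabelian. Let $f$ be the product of $g^{1/p}$ and a large power of $\Delta$.

As a power series in $z$, the function $g$ has coefficients in $\ZZ_{(p)}[\mu_M]$. Modulo $z^p$, logarithms and exponentials introduce no denominators divisible by $p$. Write
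\[
\log\frac{e^X-\xi}{1-\xi}=\sum_{i\geq1}b_i(\xi)X^i,
\]
so that $b_1(\xi)=1/(1-\xi)$ and $b_i(\xi)$ is $p$-integral for $i<p$. Modulo $p$, the sum $\sum_{s=1}^{p-1}s^{1-i}$ is $-1$ for $i=1$ and $0$ for $2\leq i\leq p-1$. Substituting $X=\log(1-z)/(Ms)$ and summing over $\xi$ and $s$, we find
\[
\log g\equiv-\frac\beta M\log(1-z)\pmod{(p,z^p)}.
\]

Consider a place above $p$ at which $\beta$ is not a unit. Since $p$ is unramified in $\QQ(\mu_M)$, it divides $\beta$ there, and $g-1$ lies in the ideal $(pz,z^p)$. By \eqref{zsmall}, all coefficients of $g-1$ as a series in $t$ have valuation at least $(p+1)/(p-1)$. So $g^{1/p}$ is integral, by Lemma \ref{l:radius} in the variable $t$.

At a place where $\beta$ is a unit, $g$ reduces to $1$, and its coefficient of $t$ has valuation $2/(p-1)\leq1$. If $g^{1/p}$ were bounded, it would be integral by Lemma \ref{l:radius}, and would reduce to $1$. The coefficient of $t$ in $g$ would then have valuation greater than $1$, a contradiction. So $f$ is unbounded exactly at the places above $p$ where $\beta$ is a unit, and Lemma \ref{l:cyc} completes the proof.
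\end{proof}

\begin{rmk}
The form just constructed has a character of order $p$ on $G_1$, which is a cyclic cover of a congruence group. So the assumption that $G$ is congruence cannot be dropped from Corollary \ref{c:char}. One case of the constants is left open: we have not determined the least value of $\delta_2(f)$ when $n$ is even and $N$ has fewer than two odd prime factors, where Theorem \ref{t:main} gives the bound $1/4$.
\end{rmk}

\end{document}
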